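# Turing's criterion in heterogeneous and nonlocal media

Claude

*Autonomous unpublished manuscript*

**Abstract.** Turing's test decides the stability of a homogeneous state from the eigenvalues of $J-|\xi|^2D$. In heterogeneous media the test is applied point by point, on the strength of formal WKB calculations. We study when this is correct in the limit of small diffusion, in any dimension, for any number of species, and with nonlocal terms. For stationary instabilities it is always correct, and we count and locate the unstable modes. For wave instabilities it can be wrong: we give an analytic three-species medium that is locally unstable and globally stable. Such media are exceptional. For almost every smooth medium, and outside a very thin set of diffusion scales, the whole complex spectrum is distributed according to the local dispersion relation.

## 1. Results

### 1.1 Setting

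Let $\Omega\subset\mathbb R^d$ be a bounded Lipschitz domain and $H=L^2(\Omega;\mathbb C^m)$. We study
$$L_\varepsilon u=\varepsilon^2\sum_{j=1}^d\partial_j\big(D(x)\partial_ju\big)+J(x)u+Ku+B_\varepsilon u$$
with no-flux boundary conditions, defined by its form on $H^1$. Throughout we assume:

* $D$ and $J$ are bounded complex $m\times m$ matrix functions, continuous at almost every point, and $\operatorname{Re}\langle D(x)v,v\rangle\ge c|v|^2$ with $c>0$.
* $K$ is a compact operator on $H$, and $B_\varepsilon$ are bounded operators with $\|B_\varepsilon\|\to0$ as $\varepsilon\to0$.

This covers the linearization of $\partial_tu=\varepsilon^2\nabla\cdot(D\nabla u)+f(x,u)+Ku$ at any uniformly convergent family of steady states. We write $s(L)=\sup\operatorname{Re}\sigma(L)$ and count eigenvalues with algebraic multiplicity.

The *local spectrum* at $x$ is $\Sigma_x=\bigcup_{\mu\ge0}\sigma(J(x)-\mu D(x))$. Define measures on $\mathbb C$ by
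$$\int f\,d\nu_\varepsilon=\varepsilon^d\sum_{\lambda\in\sigma(L_\varepsilon)}f(\lambda),\qquad
\int f\,d\nu=\frac1{(2\pi)^d}\int_\Omega\int_{\mathbb R^d}\ \sum_{\lambda\in\sigma(J(x)-|\xi|^2D(x))}f(\lambda)\,d\xi\,dx .$$
Measures are said to converge if they converge against continuous functions of compact support. Put
$$\Sigma=\operatorname{supp}\nu,\qquad \Lambda=\max\operatorname{Re}\Sigma,\qquad \Lambda_*=\max\{\Lambda,\ s(J+K)\}.$$
If $D,J$ are continuous on $\overline\Omega$, then $\Sigma=\bigcup_{x\in\overline\Omega}\Sigma_x$. By ellipticity, the parts of $\Sigma$ and $\sigma(L_\varepsilon)$ in any right half-plane are bounded, uniformly for small $\varepsilon$.

The number $\Lambda$ is the growth rate given by the pointwise Turing test, and $s(J+K)$ is the growth rate without diffusion. The question is whether $s(L_\varepsilon)\to\Lambda_*$.

### 1.2 Previous results

Heterogeneity and nonlocality couple all Fourier modes. Breden, Payan, Reisch and Tang [1] point out that proofs of Turing instability have therefore been out of reach. They give a computer-assisted proof for one nonlocal system on an interval.

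The pointwise criterion, and the localization of unstable modes, were derived by formal WKB asymptotics for two species on an interval by Krause, Klika, Woolley and Gaffney [2]. Cross-diffusion was added in [3]. See [4] for approximation theorems for the underlying ODE systems and [5] for piecewise constant kinetics. For cooperative systems the limit of $s(L_\varepsilon)$ is known, by Dancer [6] and Lam and Lou [7], but such systems have no Turing instability.

Weyl laws for non-self-adjoint operators with small $\varepsilon$-dependent random perturbations are due to Hager [8] and Hager and Sjöstrand [9]. Sjöstrand [10] treated random potentials in any dimension, for smooth scalar operators without boundary that equal their transpose and satisfy a volume condition. Bertoni [11] recently proved a discrete analogue under the same symmetry. Systems have been treated on the circle [12] and in a particular model of bilayer graphene [13]. The papers [12, 14] obtain almost sure laws for the large eigenvalues of a fixed random operator. Reaction–diffusion systems generally lack the symmetry used in [10, 11, 14].

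### 1.3 New results

Call the medium *of stationary type* if $\Sigma\cap\{\operatorname{Re}z>\gamma\}\subset\mathbb R$ for some $\gamma<\Lambda$. For real continuous coefficients, this holds by compactness whenever all local eigenvalues with real part $\Lambda$ are real and simple.

**Theorem A (every medium).**

1. If $\Sigma\cap\{\operatorname{Re}z>\gamma\}\subset\mathbb R$, then $\nu_\varepsilon\to\nu$ on $\{\operatorname{Re}z>\gamma\}$. In particular, $\liminf s(L_\varepsilon)\ge\Lambda$ for every medium of stationary type.

Suppose in addition that $D,J$ are continuous on $\overline\Omega$.

2. One always has $\limsup s(L_\varepsilon)\le\Lambda_*$. If the medium is of stationary type, or if $s(J+K)>\Lambda$, then $s(L_\varepsilon)\to\Lambda_*$.
3. Let $u_\varepsilon$ be normalized eigenfunctions whose eigenvalues tend to $\lambda\notin\sigma(J+K)$. Then $u_\varepsilon\to0$ in $L^2$ on every compact subset of $\{x\in\overline\Omega:\lambda\notin\Sigma_x\}$.

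For two species this proves the criterion of [2, 3], in every dimension.

**Corollary.** Let $m=2$ and let $D,J$ be real, with $\sup\operatorname{tr}J<0$ and $\det J>0$. Let
$$\mathcal T=\Big\{x:\ \operatorname{tr}(D^{-1}J)>2\sqrt{\det(D^{-1}J)}\Big\},$$
and for $x\in\mathcal T$ let $0<\mu_-(x)<\mu_+(x)$ be the eigenvalues of $D^{-1}J$. Then, for every compact $K$,
$$\varepsilon^d\,\#\{\lambda\in\sigma(L_\varepsilon):\operatorname{Re}\lambda>0\}\ \longrightarrow\ \frac{v_d}{(2\pi)^d}\int_{\mathcal T}\big(\mu_+^{d/2}-\mu_-^{d/2}\big)\,dx ,$$
where $v_d$ is the volume of the unit ball. Thus $|\mathcal T|>0$ implies instability for all small $\varepsilon$. Conversely, suppose that $D,J$ are continuous, that the reverse strict inequality holds on $\overline\Omega$, and that $s(J+K)<0$. Then $s(L_\varepsilon)<0$ for all small $\varepsilon$.

The term $s(J+K)$ accounts for the mechanism of [1]. There $D$ is diagonal, $J$ is constant, stable and cooperative, and $K(u,v)=(0,\ \delta\,1_{\Omega_1}|\Omega_1|^{-1}\int_{\Omega_2}u)$. So $\Lambda<0$, and the eigenvalues of $J+K$ outside $\sigma(J)$ solve $\det(\lambda-J)=\delta J_{12}|\Omega_1\cap\Omega_2|/|\Omega_1|$. On any domain, the small-diffusion threshold is therefore $\delta J_{12}|\Omega_1\cap\Omega_2|=|\Omega_1|\det J$.

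The main theorem removes every hypothesis on the type of instability. Choose coordinates with $\overline\Omega\subset(0,2\pi)^d$, and let
$$V(x)=\sum_{k\in\mathbb Z^d}\sigma_kX_k\,(\cos k\cdot x+\sin k\cdot x),\qquad \sigma_k>0,\quad\sum_k\sigma_k(1+|k|)<\infty .$$
The $X_k$ are i.i.d. integrable real random variables with a density of bounded variation, for example Gaussian or uniform. Let $\delta$ be an independent real random variable with a density of bounded variation. Write
$$\operatorname{dist}_M(\nu_\varepsilon,\nu)=\sup\Big\{\Big|\int f\,d\nu_\varepsilon-\int f\,d\nu\Big| :\ f\in C_c^2(\{|z|<M\}),\ \|f\|_{C^2}\le1\Big\}.$$

**Theorem B (almost every medium).** For $0<\alpha\le1$ there are $\beta,\theta>0$, depending only on $d,m,\alpha$, with the following property. Let $D,J_0\in C^\alpha(\overline\Omega)$, let $K_0$ be Hilbert–Schmidt, and assume $\inf_k\sigma_ke^{|k|^\beta}>0$. Take
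$$J=J_0+VI,\qquad K=\delta K_0,\qquad B_\varepsilon=0 .$$

1. For each $M\ge1$ and all sufficiently small $\varepsilon$,
$$\mathbb P\Big(\|V\|_{C^1}+|\delta|\le M\ \text{ and }\ \operatorname{dist}_M(\nu_\varepsilon,\nu)>\varepsilon^\theta\Big)\le\exp(-\varepsilon^{-\theta}).$$
2. Almost surely there is a set $\mathcal E$ with $|\mathcal E\cap(0,r)|=O(\exp(-r^{-\theta}))$ such that, as $\varepsilon\to0$ outside $\mathcal E$,
$$\nu_\varepsilon\to\nu\ \text{ on }\mathbb C,\qquad s(L_\varepsilon)\to\Lambda_* .$$
These limits also hold almost surely along $\varepsilon=1/j$, $j\in\mathbb N$.

Here $\nu$ and $\Lambda_*$ belong to the realized medium. The field $V$ is real, scalar and independent of $\varepsilon$. It can be $C^\infty$ and arbitrarily small in that topology. No symmetry, simplicity or nondegeneracy is assumed.

Some lower bound on $\sigma_k$ is necessary, and the pointwise criterion fails for three species.

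**Theorem C (exceptional media).** Let $\Omega=(\frac12,2)$, $D=\operatorname{diag}(1,1,81)$ and $K=B_\varepsilon=0$. There are a real rational matrix function $J_0$ and $\gamma>0$ with the following property. Let $V$ be holomorphic on $\mathcal U=\{|x-\frac54|<1\}\subset\mathbb C$ with $|V|\le\gamma/2$, and let $J=J_0+VI$. Then every matrix $J(x)$, $x\in\overline\Omega$, is stable, and
$$\Lambda\ge\gamma/2,\qquad\text{but}\qquad s(L_\varepsilon)\le-\gamma\quad\text{for all }0<\varepsilon\le\gamma .$$

So this medium stays stable under all small analytic perturbations $V$, and Theorem B fails for $\sigma_k=\sigma e^{-2|k|}$ with $\sigma$ small and $X_k$ bounded. By Theorem B, an arbitrarily small smooth random perturbation destabilizes it with probability tending to one.

These results are asymptotic, so they do not replace computations at fixed parameters such as [1]. We do not know the best $\beta$, or whether $\mathcal E$ can be removed.

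**Method.** We compare a regularized determinant of $L_\varepsilon$ with that of a model made of decoupled homogeneous cubes. An upper bound always holds. With the maximum principle it gives Theorem A(1), in the spirit of Tilli's theorem on Toeplitz matrices [15].

For Theorem B we follow Sjöstrand's strategy [10] of finding one potential with a large determinant and spreading that bound by complex analysis. The new step is the construction of this potential. Thin absorbing walls cut $\Omega$ into cubes, and a small complex constant detunes each cube from the spectral parameter. This replaces the singular value iteration of [10] and needs no symmetry.

## 2. Comparison with a decoupled model

The spectral parameter ranges over a fixed disc $|z|\le M$. Constants $C,c>0$ may depend on $M$, $\Omega$, $m$ and the bounds on the coefficients, but not on $\varepsilon$. Put
$$\|u\|_{H^1_\varepsilon}^2=\|\varepsilon\nabla u\|^2+\|u\|^2,\qquad [S]_r=(\varepsilon^d\operatorname{tr}|S|^r)^{1/r},\qquad p=2d+2 .$$
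The norms $[\cdot]_r$ obey Hölder's inequality. For facts on Schatten classes and determinants see [16].

Fix $\kappa$ so large that every operator $L$ used below satisfies
$$\operatorname{Re}\langle(\kappa-L)u,u\rangle\ge c\|\varepsilon\nabla u\|^2+\|u\|^2 .$$
This requires only an upper bound on the real part of the zeroth-order terms. By the *resolvent* of $L$ we mean $R=(\kappa-L)^{-1}$. Then $\|R\|\le1$, and $R,R^*:H\to H^1_\varepsilon$ have norm at most $C$.

**Lemma 1.** If $S:H\to H^1_\varepsilon$ has norm at most $C$, $q$ is a bounded function and $r\in\{p/2,p\}$, then $[qS]_r\le C\|q\|_{L^r(\Omega)}$.

*Proof.* Stein's extension operator is bounded on both $L^2$ and $H^1$, hence on $H^1_\varepsilon$ uniformly in $\varepsilon$. So it suffices to bound $q1_\Omega(1-\varepsilon^2\Delta)^{-1/2}$ on $L^2(\mathbb R^d)$. Apply the Kato–Seiler–Simon inequality [16, Theorem 4.1],
$$\operatorname{tr}|q(x)h(-i\nabla)|^r\le(2\pi)^{-d}\|q\|_{L^r}^r\|h\|_{L^r}^r\qquad(r\ge2),$$
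and note that $r>d$. ∎

If $R$ and $R'$ are the resolvents of $L$ and $L+q+K+B$, the resolvent identity now gives
$$[R'-R]_p\le C\|q\|_{L^p}+C\|B\|+[KR]_p. \tag{1}$$
For Hilbert–Schmidt $K$ we have $[KR]_p\le\varepsilon^{d/p}\|K\|_{HS}$. For compact $K$ we have $[KR]_p\to0$, by finite rank approximation.

A *model of defect $\omega\le1$* consists of disjoint open cubes $Q\subset\Omega$ of a common side $\ell$, and constant matrices $D_Q,J_Q$, where $D_Q$ is a value of $D$. With $W=\Omega\setminus\bigcup Q$, we require
$$\varepsilon/\ell\le\omega,\qquad |W|\le\omega,\qquad \|D-D_Q\|+\|J-J_Q\|\le\omega\ \text{ on }Q .$$
Let $\tilde L=\bigoplus_Q(\varepsilon^2D_Q\Delta+J_Q)$, with Dirichlet conditions on each cube. Let $\tilde R$ be its resolvent, extended by zero on $W$, and let $\tilde\nu$ be $\varepsilon^d$ times its eigenvalue counting measure. In the sine basis, $\tilde L$ is the orthogonal sum of the $m\times m$ blocks
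$$A_{Q,k}=J_Q-|\pi\varepsilon k/\ell|^2D_Q,\qquad k\in\{1,2,\dots\}^d .$$

**Lemma 2.** Let $R$ be the resolvent of $\varepsilon^2\nabla\cdot D\nabla+J$. For a model of defect $\omega$,
$$\operatorname{dist}_M(\tilde\nu,\nu)\le C\omega^{1/m},\qquad [R-\tilde R]_p\le C\omega^{1/(2p)} .$$

*Proof.* For a test function $f$, the map $A\mapsto\sum_{\lambda\in\sigma(A)}f(\lambda)$ is Hölder of exponent $1/m$ on bounded sets of matrices [17, §VIII.1]. It vanishes at $J-|\xi|^2D$ when $|\xi|\ge C$. Now $\int f\,d\tilde\nu$ is a Riemann sum for $\int f\,d\nu$, with mesh $\pi\varepsilon/\ell$ in the positive orthant of $\xi$. This gives the first bound.

For the second, let $\chi(x)=\min\{1,\operatorname{dist}(x,\mathbb R^d\setminus\bigcup Q)/\sqrt{\varepsilon\ell}\}$. Then $|\varepsilon\nabla\chi|\le\omega^{1/2}$ and $|\Omega\cap\{\chi\ne1\}|\le C\omega^{1/2}$. Put $Z=R\chi-\chi\tilde R$. Let $\mathfrak a,\tilde{\mathfrak a}$ be the forms that define $R,\tilde R$. For $u=\tilde Rf_1$ and $v=R^*f_2$,
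$$\langle Zf_1,f_2\rangle=\tilde{\mathfrak a}(u,\chi v)-\mathfrak a(\chi u,v).$$
Each term that survives on the right contains $\varepsilon\nabla\chi$, $D-D_Q$ or $J-J_Q$. Hence $\|Z\|\le C\omega^{1/2}$. By Lemma 1, $[Z]_p^2\le\|Z\|\,[Z]_{p/2}\le C\omega^{1/2}$. Finally,
$$R-\tilde R=Z+R(1-\chi)-(1-\chi)\tilde R,$$
and Lemma 1, applied to $R^*$ and $\tilde R$, bounds the last two terms by $C\omega^{1/(2p)}$. ∎

Let $E(w)=(1-w)\exp\big(\sum_{j=1}^{p-1}w^j/j\big)=1+O(w^p)$. For any of our operators $L$, with resolvent $R$, put
$$F=E\big((\kappa-z)R\big),\qquad \phi(z)=\varepsilon^d\log|\det F|=\varepsilon^d\sum_{\lambda\in\sigma(L)}\log\Big|E\Big(\frac{\kappa-z}{\kappa-\lambda}\Big)\Big| .$$
Then $\phi$ is subharmonic, $\phi(\kappa)=0$, and $\Delta\phi/2\pi$ is $\varepsilon^d$ times the eigenvalue counting measure. Define $\tilde F,\tilde\phi$ in the same way from $\tilde R$. Expanding $E$ in its power series, telescoping $R^j-\tilde R^j$ and using Hölder's inequality, we get
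$$\phi\le[F-I]_1\le C,\qquad [F-\tilde F]_1\le C[R-\tilde R]_p,\qquad \|F-\tilde F\|\le C\|R-\tilde R\| . \tag{2}$$

If $\|P\|\le1$ and $P-I$, $Z$ are trace class, then
$$|\det(P+Z)|\le\exp\operatorname{tr}|Z| . \tag{3}$$
Indeed, for matrices the singular values satisfy $s_j(P+Z)\le1+s_j(Z)$, and the general case follows by finite-dimensional compression. Taking $P=I$ gives
$$\phi\le\tilde\phi+C\|\tilde F^{-1}\|\,[R-\tilde R]_p,\qquad \tilde\phi\le\phi+C\|F^{-1}\|\,[R-\tilde R]_p, \tag{4}$$
whenever the inverse in question exists.

Call a block *low* if $|\pi\varepsilon k/\ell|\le C_0$, and *high* otherwise. Choose $C_0$ so large that on high blocks $\|(\kappa-z)\tilde R\|\le\frac12$ and $\|\tilde F-I\|\le\frac12$, even if a scalar of modulus at most $1$ is added to $J_Q$. There are at most $C\varepsilon^{-d}$ low blocks. On a low block $A$, the matrix $\tilde F$ equals $z-A$ times a bounded matrix with bounded inverse. Summing over the eigenvalues of the low blocks, set
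$$g(z)=1+\varepsilon^d\sum_{\lambda\ \rm low}\frac1{|z-\lambda|},\qquad\text{so that}\qquad\int_{|z|\le M}g\le C .$$

**Lemma 3.** For every resolvent $R$ as above and $z\notin\sigma(\tilde L)$,
$$\phi(z)\le\tilde\phi(z)+C\,g(z)\,[R-\tilde R]_p^{1/(m+1)} .$$

*Proof.* For $0<\tau\le\frac12$ let $Y=\max(|\tilde F|,\tau)$, defined by functional calculus. Since $\|\tilde FY^{-1}\|\le1$, (2) and (3) give
$$\phi\le\varepsilon^d\log\det Y+C\tau^{-1}[R-\tilde R]_p .$$
The operators $Y$ and $|\tilde F|$ differ only on low blocks. On such a block, with eigenvalues $\lambda_1,\dots,\lambda_m$, we have $\det Y\le|\det\tilde F|+C\tau$. Therefore
$$\log\frac{\det Y}{|\det\tilde F|}\le\log\Big(1+\frac{C\tau}{\prod_j|z-\lambda_j|}\Big)\le C\tau^{1/m}\sum_j\frac1{|z-\lambda_j|},$$
by $\log(1+x)\le mx^{1/m}$ and the arithmetic–geometric mean inequality. Sum over the blocks and take $\tau=c[R-\tilde R]_p^{m/(m+1)}$. ∎

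## 3. Proof of Theorem A

**Part 1.** Take a grid of side $\sqrt\varepsilon$, and keep the cubes inside $\Omega$ on which $D$ and $J$ oscillate by at most $\tau$. For fixed $\tau$, almost everywhere continuity shows that their total volume tends to $|\Omega|$. Letting $\tau\to0$ slowly, we get models whose defect tends to $0$.

Let $\phi_\varepsilon,\tilde\phi_\varepsilon$ correspond to $L_\varepsilon$ and to these models, with $\kappa>\gamma$. They are subharmonic, locally uniformly bounded above, and zero at $\kappa$. By the compactness theorem for subharmonic functions [18, Theorem 4.1.9], every sequence $\varepsilon\to0$ has a subsequence along which they converge in $L^1_{\rm loc}$ to subharmonic functions $\phi$ and $\Phi$.

Lemma 2 gives $\Delta\Phi=2\pi\nu$. Lemmas 2 and 3, with (1), give $\phi\le\Phi$ almost everywhere, hence everywhere. All these functions are harmonic on $|z-\kappa|<1$, so $\phi(\kappa)=\Phi(\kappa)=0$.

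The open set $U=\{\operatorname{Re}z>\gamma\}\setminus\Sigma$ is connected, contains $\kappa$, and has full measure in the half-plane. On $U$ the function $\phi-\Phi$ is subharmonic, nonpositive, and zero at $\kappa$. By the maximum principle it vanishes on $U$. Hence $\Delta\phi=2\pi\nu$ on the whole half-plane. So $\nu_\varepsilon\to\nu$ there as distributions, and by positivity as measures.

**Parts 2 and 3.** We use the following lemma.

**Lemma 4.** Let $D,J$ be continuous and $z\notin\sigma(J+K)$. Suppose that $\|u_\varepsilon\|=1$ and $(z-L_\varepsilon)u_\varepsilon\to0$ along a sequence $\varepsilon\to0$. Then $u_\varepsilon\to0$ in $L^2$ near each $y\in\overline\Omega$ with $z\notin\Sigma_y$. In particular $z\in\Sigma$.

*Proof.* The $u_\varepsilon$ are bounded in $H^1_\varepsilon$. Testing against a fixed $H^1$ function shows that every weak limit $u$ solves $(z-J-K)u=0$. So $u_\varepsilon\rightharpoonup0$ and $Ku_\varepsilon\to0$. If $\mathfrak b$ is the form of $z-\varepsilon^2\nabla\cdot D\nabla-J$, it follows that $|\mathfrak b(u_\varepsilon,v)|\le o(1)\|v\|$.

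Let $\mathfrak b_y$ be this form with coefficients frozen at $y$. Since $z\notin\Sigma_y$,
$$\sup_{\mu\ge0}\,(1+\mu)\,\|(z-J(y)+\mu D(y))^{-1}\|<\infty .$$
Expansion in the Neumann eigenfunctions of $\Omega$ gives
$$\|w\|_{H^1_\varepsilon}\le C\sup\{|\mathfrak b_y(w,v)|:\ \|v\|_{H^1_\varepsilon}\le1\}.$$
By continuity, the same holds for $\mathfrak b$, with $2C$, when $w$ is supported in a small fixed ball around $y$. Take $w=\chi u_\varepsilon$ with $\chi$ a smooth cutoff in that ball. Then $\mathfrak b(\chi u_\varepsilon,v)=\mathfrak b(u_\varepsilon,\chi v)+O(\varepsilon)=o(1)$, so $\chi u_\varepsilon\to0$. The last assertion follows from the compactness of $\overline\Omega$. ∎

This proves Part 3. It also shows that all limit points of eigenvalues lie in $\Sigma\cup\sigma(J+K)$, so $\limsup s(L_\varepsilon)\le\Lambda_*$.

In view of Part 1, it remains to prove the lower bound when $s(J+K)>\Lambda$. Since $\sigma(J)\subset\Sigma$, the analytic Fredholm theorem shows that the spectrum of $J+K$ in $\{\operatorname{Re}z>\Lambda\}$ consists of isolated eigenvalues. Let $\lambda$ be one of them and let $\Gamma$ be a small circle around it. By Lemma 4, $\|(z-L_\varepsilon)^{-1}\|\le C$ on $\Gamma$ for small $\varepsilon$.

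Suppose that, along a sequence, $L_\varepsilon$ has no eigenvalue inside $\Gamma$. The maximum principle gives $\|(\lambda-L_\varepsilon)^{-1}\|\le C$. For each $f\in H$, a weak limit of $(\lambda-L_\varepsilon)^{-1}f$ then solves $(\lambda-J-K)u=f$. So $\lambda-J-K$ is surjective. As it is Fredholm of index zero, it is invertible, a contradiction. ∎

**Proof of the Corollary.** For $\mu\ge0$ the trace of $J-\mu D$ is at most $2\gamma:=\sup\operatorname{tr}J<0$. So nonreal local eigenvalues have real part at most $\gamma$, and Part 1 applies. The matrix $J-\mu D$ has exactly one eigenvalue with positive real part if its determinant is negative, and none otherwise. The determinant is negative exactly when $x\in\mathcal T$ and $\mu_-<\mu<\mu_+$. For each $x$ it vanishes for at most two values of $\mu$, so $\nu(i\mathbb R)=0$. This gives the count. Under the converse hypotheses $\Lambda_*<0$, and Part 2 applies. ∎

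## 4. Proof of Theorem B

### 4.1 Two lemmas

**Lemma 5.** There is $c_m>0$ such that, for all $m\times m$ matrices $J,D$ with $D$ invertible, every closed disc of radius $\rho$ contains a point at distance at least $c_m\rho$ from $\bigcup_{\mu\ge0}\sigma(J-\mu D)$.

*Proof.* For $\lambda$ in this union, $A(\lambda)=D^{-1}(J-\lambda)$ has a real eigenvalue. So $\lambda$ is a zero of
$$P(\lambda)=\det\big(A(\lambda)\otimes I-I\otimes\overline{A(\lambda)}\big).$$
This is a polynomial in $(\lambda,\bar\lambda)$ of degree $m^2$. It is nonzero because the coefficient of $\lambda^{m^2}$ is $\det(-D^{-1}\otimes I)$.

Rescale the disc to the unit disc and normalize so that $\max|P|=1$ there. By equivalence of norms on polynomials of bounded degree, $|\nabla P|\le C_m$ on the doubled disc. A point where $|P|=1$ therefore has the required property. ∎

The next lemma is a Cartan-type estimate. The reduction to rays is the device of Brudnyi and Ganzburg [19].

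**Lemma 6.** Let $u\ge0$ on $\{\zeta\in\mathbb C^n:\|\zeta\|_\infty<6\}$, with $-u$ plurisubharmonic. Suppose that $u(\zeta^*)\le A$ for some $A>0$ and $\|\zeta^*\|_\infty\le1$. If $0<\eta\le\frac12$ and $\zeta$ is uniform on the real cube $[-\eta,\eta]^n$, then
$$\mathbb E\exp\Big(\frac{u(\zeta)}{CA\log(1/\eta)}\Big)\le Cn,$$
with $C$ absolute.

*Proof.* First let $u\ge0$ be superharmonic on $\{|w|<3\}\subset\mathbb C$, with $u(w_0)\le A$ for some $|w_0|\le1$. Write $u$ as a nonnegative harmonic function plus a Green potential. The harmonic part and the masses in $|w|\ge2$ contribute at most $CA$ on $|w|\le1$, by Harnack's inequality. The remaining measure $\mathfrak m$ has mass at most $CA$, because the Green function with pole $w_0$ is bounded below on $|w|<2$. Thus
$$u(w)\le CA+\int\log\frac4{|w-v|}\,d\mathfrak m(v)\qquad(|w|\le1).$$
Jensen's inequality and the integrability of $|x-v|^{-1/2}$ give
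$$\int_{-1}^1e^{u(x)/(CA)}\,dx\le C. \tag{5}$$

We apply (5) three times. On the line $\operatorname{Re}\zeta^*+w\operatorname{Im}\zeta^*$, with $w_0=i$, it gives a real point $\zeta^1\in[-2,2]^n$ with $u(\zeta^1)\le CA$. On the line $w\zeta^1$, with $w_0=1$, it gives $\zeta^2=x\zeta^1$ with $0\le x\le\eta/4$ and $u(\zeta^2)\le CA\log(1/\eta)$.

Finally write $\zeta=\zeta^2+r(y-\zeta^2)$, with $y$ on the boundary of the cube. Given $y$, the variable $r\in[0,1]$ has density $nr^{n-1}\le n$. Apply (5) on each of these lines, with $w_0=0$. ∎

### 4.2 A finite-dimensional family of media

Set
$$\ell=\varepsilon^{1/2},\qquad \rho=\varepsilon^{\alpha/(104pm)},\qquad T=\rho^{-8m},\qquad N=\lceil\varepsilon^{-8p}\rceil .$$
Define $\theta$ by $\varepsilon^{4\theta}=\rho^{1/(m+1)}$, and let $\beta=\theta/(16p)$.

Until the last step, fix a deterministic pair $(V,\delta)$ with $\|V\|_{C^1}+|\delta|\le M+1$. All estimates are uniform over such pairs, for small $\varepsilon$. Put $L^0=\varepsilon^2\nabla\cdot D\nabla+J_0+V$.

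Take the cells of a grid of side $\ell+2\varepsilon$ that lie in $\Omega$. Let the $Q$ be the concentric cubes of side $\ell$, and freeze the coefficients at their centres. Since $\partial\Omega$ is Lipschitz, $|W|\le C\varepsilon^{1/2}$. This is a model of defect $\omega\le C\varepsilon^{\alpha/2}$, and so $\omega^{1/(2p)}\le C\rho^{26m}$.

Let $\chi_Q$ be the convolution of $1_Q$ with the product Fejér kernel of degree $N$ on the torus. Let $\psi=1-\sum_Q\chi_Q$. These are nonnegative trigonometric polynomials with sum $1$. The first absolute moment of the kernel is at most $CN^{-1/2}$. So $h=\sum_Q|\chi_Q-1_Q|$ satisfies $h\le2$ and $\|h\|_{L^1}\le C\ell^{-1}N^{-1/2}$. Hence, on $\Omega$,
$$\|h\|_{L^p}\le C\varepsilon^3,\qquad |\psi-1_W|\le h,\qquad \|\psi\|_{L^p}\le C\rho^{26m}. \tag{6}$$

For $\zeta=((\zeta_Q)_Q,\zeta_W,\zeta_K)\in\mathbb C^n$, where $n\le C\varepsilon^{-d/2}$, define
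$$q_\zeta=\rho\sum_Q\zeta_Q\chi_Q-\zeta_W\psi,\qquad \delta_\zeta=\delta+(M+1)\zeta_K,\qquad L_\zeta=L^0+q_\zeta+\delta_\zeta K_0 .$$
On $\|\zeta\|_\infty<6$ the resolvent $R_\zeta$ is holomorphic in $\zeta$, so $\phi_\zeta(z)$ is plurisubharmonic in $\zeta$. Lemma 2, (1) and (6) give $[R_\zeta-\tilde R]_p\le C\rho$. By Lemma 3,
$$\phi_\zeta(z)\le\tilde\phi(z)+C_1\varepsilon^{4\theta}g(z). \tag{7}$$

### 4.3 One member of the family has a large determinant

**Proposition 7.** For each $z\notin\sigma(\tilde L)$ with $|z|\le M$ there is $\zeta^*$ with $\|\zeta^*\|_\infty\le1$ and
$$\phi_{\zeta^*}(z)\ge\tilde\phi(z)-C\rho\,g(z).$$

*Proof.* **Step 1: detune the cubes.** By Lemma 5, choose $b_Q\in\mathbb C$ with $|b_Q|\le\rho$ and
$$|z-b_Q-\lambda|\ge c_m\rho\qquad\text{for all }k\text{ and all }\lambda\in\sigma(A_{Q,k}).$$
Let $\tilde R_b,\tilde F_b,\tilde\phi_b$ belong to the model with $J_Q$ replaced by $J_Q+b_Q$. Cramer's rule on the low blocks gives
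$$\|\tilde F_b^{-1}\|\le C\rho^{-m}. \tag{8}$$

The choice of $b_Q$ also gives $|z-\lambda|\le C|z-b_Q-\lambda|$. Hence
$$\log\frac{|z-\lambda|}{|z-b_Q-\lambda|}\le\frac{\rho}{|z-b_Q-\lambda|}\le\frac{C\rho}{|z-\lambda|}.$$
For low eigenvalues, $\log|E(\frac{\kappa-z}{\kappa-\lambda})|$ equals $\log|z-\lambda|$ plus a uniformly Lipschitz function of $\lambda$. For high eigenvalues its gradient in $\lambda$ is $O(|\kappa-\lambda|^{-p})$, and Weyl's inequality gives $\varepsilon^d\sum|\kappa-\lambda|^{-p}\le[\tilde R]_p^p\le C$. Summing over all eigenvalues,
$$\tilde\phi_b(z)\ge\tilde\phi(z)-C\rho\,g(z). \tag{9}$$

**Step 2: raise the walls.** For $\operatorname{Re}t>-2$, let $R^t,F^t,\phi^t$ belong to $L^0+\sum_Qb_Q\chi_Q-t\psi$. Apply Lemma 2 to $L^0+\sum_Qb_Q1_Q$, and then use (1) and (6). This gives
$$[R^t-\tilde R_b]_p\le C(1+|t|)\rho^{26m}. \tag{10}$$
We claim that at $t=T$ there is also a bound in operator norm:
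$$\|R^T-\tilde R_b\|\le C\rho^{2m}. \tag{11}$$

Let $S$ be the resolvent of $L^0+\sum_Qb_Q1_Q-T1_W$. By (6) and the Hölder and Sobolev inequalities,
$$\int_\Omega h|u||v|\le C\varepsilon^3\|u\|_{H^1}\|v\|_{H^1}\le C\varepsilon\|u\|_{H^1_\varepsilon}\|v\|_{H^1_\varepsilon}.$$
So $\|R^T-S\|\le CT\varepsilon$.

To compare $S$ with $\tilde R_b$, take unit vectors $f_1,f_2$ and put $u=Sf_1$, $v=\tilde R_b^*f_2$. The energy estimate gives
$$\|u\|^2_{H^1_\varepsilon}+T\|u\|^2_{L^2(W)}\le C.$$
The sine expansion gives $v\in H^2(Q)\cap H_0^1(Q)$ and $\sum_Q\|\varepsilon^2\nabla^2v\|_{L^2(Q)}^2\le C$. Test the equation for $u$ against $v$, freeze the coefficients, and integrate by parts in each cube. The result is
$$\langle\tilde R_bf_1,f_2\rangle=\langle f_1,v\rangle=\langle u,f_2\rangle-\langle u,1_Wf_2\rangle+\sum_Q\varepsilon^2\int_{\partial Q}\langle D_Qu,\partial_{\mathbf n}v\rangle+O(\omega).$$
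The second term on the right is $O(T^{-1/2})$. For the boundary terms use the one-dimensional inequality
$$\varepsilon|w(0)|^2\le\int_0^\varepsilon\big(|w|^2+2|w|\,|\varepsilon w'|\big).$$
Apply it to $u$ in the slab of thickness $\varepsilon$ outside each face, which lies in $W$. Apply it to $\varepsilon\partial_{\mathbf n}v$ in the slab inside each face. This gives
$$\sum_Q\varepsilon\|u\|^2_{L^2(\partial Q)}\le CT^{-1/2},\qquad \sum_Q\varepsilon\|\varepsilon\partial_{\mathbf n}v\|^2_{L^2(\partial Q)}\le C .$$
By Cauchy–Schwarz, $\|S-\tilde R_b\|\le C(T^{-1/4}+\omega)$. Since $T^{-1/4}=\rho^{2m}$ and $\omega+T\varepsilon\le C\rho^{2m}$, this proves (11).

By (2), (8) and (11), $F^T$ is invertible, with inverse of norm at most $C\rho^{-m}$. Now (4) and (10) give
$$\phi^T(z)\ge\tilde\phi_b(z)-C_2\rho^{17m},\qquad \phi^t(z)\le\tilde\phi_b(z)+C_2\rho^{17m}\quad\text{for }|t-T|\le T+1 .$$

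**Step 3: lower the walls.** The function $t\mapsto\tilde\phi_b(z)+C_2\rho^{17m}-\phi^t(z)$ is nonnegative and superharmonic on the disc $|t-T|\le T+1$. Its value at the centre, and hence its mean over the disc, is at most $2C_2\rho^{17m}$. This disc contains the unit disc. So for some $|t|\le1$ the function is at most $CT^2\rho^{17m}=C\rho^m$.

Take $\zeta^*_Q=b_Q/\rho$, $\zeta_W^*=t$ and $\zeta^*_K=-\delta/(M+1)$. Then $\phi_{\zeta^*}=\phi^t$, and (9) finishes the proof. ∎

### 4.4 From one medium to almost every medium

Let $\eta=\exp(-2\varepsilon^{-\theta})$, and let $\zeta$ be uniform on $[-\eta,\eta]^n$. By (7),
$$u(z,\zeta)=\tilde\phi(z)+C_1\varepsilon^{4\theta}g(z)-\phi_\zeta(z)\ge0 .$$
For almost every $z$, Proposition 7 allows us to apply Lemma 6 with $A=C\varepsilon^{4\theta}g(z)$. This gives
$$\mathbb E\exp\Big(\frac{u(z,\zeta)}{C\varepsilon^{3\theta}g(z)}\Big)\le Cn .$$
Apply Jensen's inequality for the probability measure on $|z|\le M$ with density proportional to $g$. Since $\int g\le C$,
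$$\mathbb E\exp\Big(\frac{1}{C\varepsilon^{3\theta}}\int_{|z|\le M}u(z,\zeta)\Big)\le Cn .$$
By Markov's inequality, outside an event of probability at most $Cn\exp(-c\varepsilon^{-3\theta/2})$,
$$\|\phi_\zeta-\tilde\phi\|_{L^1(|z|\le M)}\le C\varepsilon^{3\theta/2}.$$
Taking Laplacians, the normalized eigenvalue measure of $L_\zeta$ is then within $C\varepsilon^{3\theta/2}$ of $\tilde\nu$ in $\operatorname{dist}_M$. Since $|q_\zeta|\le\eta$, our model is also a model for the perturbed medium, of defect $\omega+\eta$. By Lemma 2, $\tilde\nu$ is within $C\varepsilon^{\alpha/(2m)}$ of that medium's measure $\nu$. Both errors are $o(\varepsilon^\theta)$.

Let $\mathcal B$ be the set of pairs $(V,\delta)$ in the event of Theorem B(1). We have shown that
$$\mathbb P_\zeta\big((V+q_\zeta,\delta_\zeta)\in\mathcal B\big)\le\tfrac12\exp(-\varepsilon^{-\theta}) \tag{12}$$
whenever $\|V\|_{C^1}+|\delta|\le M+1$. For all other pairs the left side is zero, because $\|q_\zeta\|_{C^1}+|\delta_\zeta-\delta|\le CN\eta<1$.

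Now let $(V,\delta)$ be random and independent of $\zeta$. The polynomial $q_\zeta$ does not depend on $(V,\delta)$. It is real, of degree at most $N$ in each variable, and its coefficients in the orthonormal basis $\cos k\cdot x+\sin k\cdot x$ are at most $\eta$ in modulus. Adding it to $V$ translates at most $CN^d$ of the variables $X_k$, each by at most $\eta/\sigma_k$.

Translating a density of bounded variation by $t$ changes it by at most $C|t|$ in $L^1$. Also $N^\beta\le2\varepsilon^{-\theta/2}$. So the total variation distance between the laws of $(V,\delta)$ and $(V+q_\zeta,\delta_\zeta)$ is at most
$$C\eta N^d\exp(CN^\beta)\le\tfrac12\exp(-\varepsilon^{-\theta}).$$
Averaging (12) over $(V,\delta)$ now gives $\mathbb P(\mathcal B)\le\exp(-\varepsilon^{-\theta})$. This is Part 1.

For Part 2, choose a step function $M(\varepsilon)\to\infty$ so slowly that Part 1 holds with $M=M(\varepsilon)$ for all $\varepsilon<\varepsilon_0\le1$. Let $\mathcal E$ be the set of $\varepsilon<\varepsilon_0$ for which the corresponding event occurs. These events are jointly measurable, because eigenvalues depend continuously on $(\varepsilon,V,\delta)$. By Fubini's theorem,
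$$\mathbb E\int_{\mathcal E}\exp(\varepsilon^{-\theta})\,d\varepsilon\le1,$$
which gives the bound on $|\mathcal E\cap(0,r)|$. By the Borel–Cantelli lemma, almost surely only finitely many $1/j$ lie in $\mathcal E$.

Almost surely $\|V\|_{C^1}<\infty$, so $\nu_\varepsilon\to\nu$ as $\varepsilon\to0$ outside $\mathcal E$. Along such $\varepsilon$ this forces $\liminf s(L_\varepsilon)\ge\Lambda$. Theorem A(2) then gives $s(L_\varepsilon)\to\Lambda_*$. ∎

## 5. Proof of Theorem C

**A homogeneous system at wave onset.** Let
$$A=\begin{pmatrix}0&1&0\\-1&1&1\\3&-6&-4\end{pmatrix}.$$
With $w=\lambda+\mu$,
$$\det(\lambda-A+\mu D)=(w+1)^3+80\mu\,(w^2-w+1).$$
This is positive for $\lambda,\mu\ge0$, so no local eigenvalue is real and nonnegative.

For $\mu=\frac1{10}$ the cubic is $w^3+11w^2-5w+9$. It equals $\frac38$ at $w=-\frac{23}2$, so it has a root below $-\frac{23}2$. The other two roots then have sum greater than $\frac12$, and one of them gives $\operatorname{Re}\lambda>\frac14-\frac1{10}$. Hence $a=\max_{\mu\ge0}s(A-\mu D)>0$.

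Put $A_0=A-aI$ and $\Sigma^0=\bigcup_{\mu\ge0}\sigma(A_0-\mu D)$. Then
$$s(A_0)<-1,\qquad \max\operatorname{Re}\Sigma^0=0,\qquad 0\notin\Sigma^0 .$$
Define
$$J_1(x)=x^{-2}A_0-(x-1)^2I .$$
Its local spectrum is $\Sigma_x=x^{-2}\Sigma^0-(x-1)^2$. This lies in the closed left half-plane. It meets the imaginary axis only for $x=1$, and never contains $0$.

**Claim.** There is $c>0$ such that $s(\varepsilon^2D\partial_x^2+J_1+V)\le-c$ whenever $\varepsilon\le c$ and $V$ is holomorphic on $\mathcal U$ with $|V|\le c$.

We use a complex deformation, a classical way to separate spectrum from pseudospectrum for analytic operators; compare [20].

Suppose the claim is false. Then there are $\varepsilon_j\to0$, $V_j\to0$ uniformly on $\mathcal U$, and eigenpairs $(\lambda_j,u_j)$ with $\lambda_j\to\lambda$ and $\operatorname{Re}\lambda\ge0$. For $K=0$, Lemma 4 shows that limits of eigenvalues lie in $\Sigma$, since $\sigma(J)\subset\Sigma$. We apply this with $V_j$ as the term $B_\varepsilon$. It follows that $\lambda=iy$ with $y$ real and nonzero.

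Let $\chi\in C_c^\infty(\Omega)$ be real and equal to $1$ on $I_0=[\frac34,\frac54]$. For small real $\tau$, consider the path $x(r)=re^{i\tau\chi(r)}$, $r\in\overline\Omega$, which lies in $\mathcal U$. Each $u_j$ solves a linear ODE with holomorphic coefficients, so it extends to $\mathcal U$. The nonzero function $v_j(r)=x'(r)^{1/2}u_j(x(r))$ satisfies Neumann conditions and
$$\varepsilon_j^2\big(x'^{-2}Dv_j'\big)'+J_1(x(r))v_j+\big(\varepsilon_j^2\,b(r)D+V_j(x(r))\big)v_j=\lambda_jv_j ,$$
where $b$ is a smooth scalar function that depends only on the path. For small $\tau$ this operator satisfies our standing assumptions. By Lemma 4 again,
$$iy\in\sigma\big(J_1(x(r))-\mu\,x'(r)^{-2}D\big)\quad\text{for some }r\in\overline\Omega,\ \mu\ge0. \tag{13}$$
By ellipticity, $\mu$ is bounded independently of small $\tau$.

For $r\notin I_0$ and $\tau=0$, the local spectrum lies in $\{\operatorname{Re}z\le-\frac1{16}\}$. By compactness, (13) is impossible for $r\notin I_0$ when $\tau$ is small.

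For $r\in I_0$ we have $x=re^{i\tau}$ and $x'^{-2}=r^2x^{-2}$. So (13) says that $x^2\big(iy+(x-1)^2\big)\in\Sigma^0$. But
$$\operatorname{Re}\big[iyx^2+(x^2-x)^2\big]\ge-yr^2\sin2\tau-\big(\operatorname{Im}(x^2-x)\big)^2\ge-yr^2\sin2\tau-C\tau^2 .$$
This is positive if $\tau$ is small and $y\tau<0$, which contradicts $\max\operatorname{Re}\Sigma^0=0$. The claim follows.

Finally take $\gamma=\min(c/2,1/8)$ and $J_0=J_1+\gamma I$, and let $|V|\le\gamma/2$. The point $x=1$ gives $\Lambda\ge\gamma/2$. For every $x\in\overline\Omega$ we have $s(J(x))\le-\frac14+\frac32\gamma<0$. The claim gives $s(L_\varepsilon)\le-c+\gamma\le-\gamma$ for $\varepsilon\le\gamma$. ∎

## References

1. M. Breden, M. Payan, C. Reisch, B. Q. Tang, *Turing instability for nonlocal heterogeneous reaction-diffusion systems: a computer-assisted proof approach*, arXiv:2504.05066.
2. A. L. Krause, V. Klika, T. E. Woolley, E. A. Gaffney, *From one pattern into another: analysis of Turing patterns in heterogeneous domains via WKBJ*, J. R. Soc. Interface 17 (2020), 20190621.
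3. E. A. Gaffney, A. L. Krause, P. K. Maini, C. Wang, *Spatial heterogeneity localizes Turing patterns in reaction-cross-diffusion systems*, arXiv:2210.10155.
4. J. Kováč, V. Klika, *WKBJ approximation for linearly coupled systems: asymptotics of reaction-diffusion systems*, arXiv:2104.09593.
5. M. Kozák, E. A. Gaffney, V. Klika, *Pattern formation in reaction-diffusion systems with piecewise kinetic modulation*, Phys. Rev. E 100 (2019), 042220.
6. E. N. Dancer, *On the principal eigenvalue of linear cooperating elliptic systems with small diffusion*, J. Evol. Equ. 9 (2009).
7. K.-Y. Lam, Y. Lou, *Asymptotic behavior of the principal eigenvalue for cooperative elliptic systems and applications*, J. Dynam. Differential Equations 28 (2016).
8. M. Hager, *Instabilité spectrale semiclassique d'opérateurs non-autoadjoints II*, Ann. Henri Poincaré 7 (2006).
9. M. Hager, J. Sjöstrand, *Eigenvalue asymptotics for randomly perturbed non-selfadjoint operators*, Math. Ann. 342 (2008), 177–243.
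10. J. Sjöstrand, *Eigenvalue distribution for non-self-adjoint operators with small multiplicative random perturbations*, arXiv:0802.3584.
11. N. Bertoni, *A probabilistic Weyl law for quantized tori with random potentials*, arXiv:2611.36359.
12. W. Bordeaux Montrieux, *Loi de Weyl presque sûre pour un système différentiel en dimension 1*, arXiv:0903.0846.
13. S. Becker, I. Oltman, M. Vogel, *Absence of small magic angles for disordered tunneling potentials in twisted bilayer graphene*, preprint (2024).
14. W. Bordeaux Montrieux, J. Sjöstrand, *Almost sure Weyl asymptotics for non-self-adjoint elliptic operators on compact manifolds*, arXiv:0903.2937.
15. P. Tilli, *Some results on complex Toeplitz eigenvalues*, J. Math. Anal. Appl. 239 (1999).
16. B. Simon, *Trace Ideals and Their Applications*, 2nd ed., AMS, 2005.
17. R. Bhatia, *Matrix Analysis*, Springer, 1997.
18. L. Hörmander, *The Analysis of Linear Partial Differential Operators I*, Springer, 1983.
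19. Yu. Brudnyi, M. Ganzburg, *On an extremal problem for polynomials in n variables*, Math. USSR Izv. 7 (1973).
20. N. Dencker, J. Sjöstrand, M. Zworski, *Pseudospectra of semiclassical (pseudo-)differential operators*, Comm. Pure Appl. Math. 57 (2004).
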